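\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Def}[section]
\newtheorem{teo}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}
\newtheorem{lem}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{conv}[df]{Convention}
\newtheorem{example}[df]{Example}

\newcommand{\HH}{\mathsf{H}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gap}{[\phantom{a}]}

\title{The Henkin quantifier is stronger than the function quantifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The simplest Henkin quantifier $\HH^1_2$ asserts the existence of two unary functions, each applied once. The function quantifier $\FF^1_2$ of Krynicki and V\"a\"an\"anen (1989) asserts the existence of one unary function, applied twice. The first quantifier defines the second, and it has been open whether the converse holds.

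We prove that it does not. It fails already on finite structures, even in finite-variable infinitary logic with $\FF^1_2$ and all generalized quantifiers of arity at most three.

More generally, we classify the quantifiers made of $n$ rows of $m$ universal variables, in which the rows share their Skolem functions according to a partition of $n$. We show that a) such a quantifier is definable from a set of others exactly when one of their partitions refines its own; and hence b) $\FF^m_n$ is strictly weaker than $\HH^m_n$ for all $m\geq1$ and $n\geq2$.
\end{abstract}

\section{Introduction}

When a sentence is put in Skolem form, its existential quantifiers become functions, and the shape of the prefix decides which arguments these functions receive. Henkin (\cite{Hen61}) observed that new patterns of arguments appear if the quantifiers are arranged in rows. His simplest example,
\[
\left(\begin{array}{ll}\forall x&\exists y\\ \forall z&\exists w\end{array}\right)\psi(x,y,z,w),
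\]
means $\exists f\exists g\forall x\forall z\,\psi(x,f(x),z,g(z))$. This quantifier, $\HH^1_2$, describes NP-complete problems (\cite{BG86}). Krynicki and V\"a\"an\"anen (\cite{KV89}) introduced a variant, the \emph{function quantifier} $\FF^1_2$, whose meaning is
\[
\exists f\forall x\forall z\,\psi(x,f(x),z,f(z)).
\]
One may think of two players who are questioned in separate rooms. With $\HH^1_2$ they can agree on two different strategies; with $\FF^1_2$ they must follow the same one. The Henkin quantifier can impose this restriction by itself, by adding $x=z\to y=w$ to the matrix. Whether $\FF^1_2$ conversely defines $\HH^1_2$ has remained open. Barbero (\cite{Bar21}) met the question in his study of the tree prefixes of Independence-Friendly (IF) logic. He records it as unknown, and remarks that his descriptions of NP-complete problems have direct translations with $\HH^1_2$ but no evident ones with $\FF^1_2$.

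It is not easy to find a property that really needs both functions. In Barbero's description of SAT, for instance, one function gives truth values to the letters, and another selects a satisfied literal in each clause. But letters and clauses are different elements, so the two functions can be glued into one. If $C$ holds of the clauses, and $P^+,P^-$ express positive and negative occurrence, then satisfiability is expressed by applying $\FF^1_2$ to
\[
C(x)\to\Big(\neg C(y)\land\big(z=y\to((P^+(y,x)\land w=1)\lor(P^-(y,x)\land w=0))\big)\Big).
\]
Besides, a definition of $\HH^1_2$ is free to nest $\FF^1_2$, to negate it and to give it parameters.

The known separation results do not reach the problem. Hella's hierarchy theorems (\cite{Hel89}, \cite{Hel96}) separate quantifiers of different arities, while $\HH^1_2$ and $\FF^1_2$ both have arity four. Loescher (\cite{Loe97}) showed that in existential second-order logic two unary functions express more than one; but in that logic $\HH^1_2$ needs only one, since it can be written $\exists f\forall z\exists w\forall x\,\psi(x,f(x),z,w)$. Finally, the theory of equality is decidable with all the unary function quantifiers (\cite{KM92}), and undecidable with the Henkin quantifier of twelve rows (\cite{Zda19}). This separates the two families from twelve rows on. It says nothing about two rows, where the theory is decidable (\cite{KL79}).

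In the present paper we answer the question negatively, and we determine all the definability relations between quantifiers that differ only in which rows share a function. Our structures encode Tseitin's parity equations (\cite{Tse68}) in the manner of Cai, F\"urer and Immerman (\cite{CFI92}), and we compare them by bijections, as Hella does. Restrictions other than arity have been exploited by related methods in \cite{Hel23}, \cite{DH24} and \cite{DHP25}, for quantifiers that come from constraint satisfaction.

The new ingredient is a count of the values that a function has at its disposal. A unary function gives each element one pointer, and two functions give it two. We arrange that the main equations can be inspected by two rows only if one row is a pointer between two special nodes, called \emph{hubs}. Each such pointer helps with one equation only. There are so many equations that two functions can inspect them all, while one function must miss some. A contradiction can then be hidden in an equation that is missed. In order to place that many equations in a single minimal contradiction, we give each of them a large private unknown. The elements that encode it have plenty of pointers, but none of these joins two hubs.

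Section \ref{QUANT} introduces the quantifiers, and section \ref{CLASS} states the classification. Section \ref{FRAMES} defines the hypergraphs that we need, with an explicit example for $\HH^1_2$ and $\FF^1_2$. Section \ref{SYSTEMS} builds from them two structures which the stronger quantifier distinguishes, and section \ref{INDIST} shows that the weaker quantifiers do not. Section \ref{IFTREES} returns to $IF$ logic. The construction of the hypergraphs in the general case is postponed to appendix \ref{APP}.

\section{Function quantifiers} \label{QUANT}

We write $[n]$ for $\{1,\dots,n\}$, and $\Z_p$ for the field with $p$ elements.

A \textbf{generalized quantifier} $Q$ of type $(n_1,\dots,n_p)$ is a class of structures $(M,R_1,\dots,R_p)$, closed under isomorphism, where $R_i$ is $n_i$-ary. Its \textbf{arity} is the largest $n_i$. A formula $Q\bar x_1\dots\bar x_p(\psi_1,\dots,\psi_p)$ holds if the relations defined by the $\psi_i$ form a structure in $Q$.

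For a collection $\mathcal Q$ of quantifiers, $L(\mathcal Q)$ is first-order logic extended with $\mathcal Q$. The logic $L^k_{\infty\omega}(\mathcal Q)$ allows also infinite conjunctions and disjunctions, but only $k$ variables; $L^\omega_{\infty\omega}(\mathcal Q)$ is the union of these logics over all finite $k$. A quantifier is \textbf{definable} in a logic (on finite structures) if its (finite) members are exactly the (finite) models of some sentence.

\begin{conv}
Throughout, $m\geq1$, $n\geq2$ and $N=n(m+1)$. The letters $\lambda=(\lambda_1,\dots,\lambda_r)$ and $\mu=(\mu_1,\dots,\mu_q)$ denote partitions of $n$ into positive integers. With $\lambda$ we fix a map $c:[n]\to[r]$ that takes each value $i$ exactly $\lambda_i$ times, and with $\mu$ a similar map $d:[n]\to[q]$. For $I\subseteq[q]$ we put $\mu(I)=\sum_{p\in I}\mu_p$, and likewise for $\lambda$.
\end{conv}

\begin{df}
The quantifier $\QQ^m_\lambda$, of type $(N)$, consists of the structures $(M,R)$ for which there are $f_1,\dots,f_r:M^m\to M$ such that
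\[
R\big(\bar x_1,f_{c(1)}(\bar x_1),\dots,\bar x_n,f_{c(n)}(\bar x_n)\big)\quad\text{for all }\bar x_1,\dots,\bar x_n\in M^m.
\]
The \textbf{Henkin quantifier} $\HH^m_n$ is $\QQ^m_{(1,\dots,1)}$. The \textbf{function quantifier} $\FF^m_n$ is $\QQ^m_{(n)}$.
\end{df}

Thus an $N$-tuple is read as a sequence of $n$ \textbf{rows} $(\bar x_j,y_j)$. A different choice of $c$ only permutes the rows.

\begin{df}
The partition $\mu$ \textbf{refines} $\lambda$ if $[q]$ can be split into sets $I_1,\dots,I_r$ with $\mu(I_i)=\lambda_i$ for each $i$.
\end{df}

\begin{prop} \label{EASY}
If $\mu$ refines $\lambda$, then $\QQ^m_\lambda$ is definable in $L(\QQ^m_\mu)$.
\end{prop}

\begin{proof}
After permuting the rows, we may assume that $d(j)=d(j')$ implies $c(j)=c(j')$. Apply $\QQ^m_\mu$ to
\[
R(\bar x_1,y_1,\dots,\bar x_n,y_n)\land\bigwedge_{c(j)=c(j')}(\bar x_j=\bar x_{j'}\to y_j=y_{j'}).
\]
The second conjunct says that rows with the same value of $c$ use the same function.
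\end{proof}

\section{A classification of function quantifiers} \label{CLASS}

Our main result says that proposition \ref{EASY} accounts for every case of definability. Let $\mathcal Q_{<N}$ be the collection of all generalized quantifiers of arity less than $N$. It contains $\exists$, $\forall$ and the counting quantifiers.

\begin{teo} \label{MAIN}
Let $\lambda$ be a partition of $n$, let $\mathcal M$ be a set of partitions of $n$, and let $\mathcal Q=\{\QQ^m_\mu\mid\mu\in\mathcal M\}$. The following are equivalent:

a) Some $\mu\in\mathcal M$ refines $\lambda$.

b) $\QQ^m_\lambda$ is definable in $L(\mathcal Q)$.

c) $\QQ^m_\lambda$ is definable on finite structures in $L^\omega_{\infty\omega}(\mathcal Q\cup\mathcal Q_{<N})$.
\end{teo}

\begin{cor} \label{HF}
For all $m\geq1$ and $n\geq2$, $L(\FF^m_n)$ is strictly weaker than $L(\HH^m_n)$, even on finite structures. In particular, $\HH^1_2$ is not definable from $\FF^1_2$.
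\end{cor}

The theorem also shows that the number of functions alone does not decide the matter. For $n=4$, the quantifiers $\QQ^m_{(3,1)}$ and $\QQ^m_{(2,2)}$ both use two functions, and neither defines the other. For $n=6$, the three functions of $\QQ^m_{(2,2,2)}$ cannot simulate the two functions of $\QQ^m_{(3,3)}$.

In theorem \ref{MAIN}, a) implies b) by proposition \ref{EASY}, and b) trivially implies c). That c) implies a) follows from the next statement, whose proof occupies sections \ref{FRAMES} to \ref{INDIST}.

\begin{teo} \label{SEP}
Let $\mathcal Q^*$ consist of $\mathcal Q_{<N}$ and of all the $\QQ^m_\mu$ such that $\mu$ does not refine $\lambda$. For every $k$ there are finite structures $M_0\in\QQ^m_\lambda$ and $M_1\notin\QQ^m_\lambda$ which satisfy the same sentences of $L^k_{\infty\omega}(\mathcal Q^*)$. There are also such structures in every infinite cardinality.
\end{teo}

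\section{Frames: basic definitions} \label{FRAMES}

Let $T$ be a finite set, whose elements we call \textbf{hubs}. A \textbf{slot} is a pair $(\bar a,\delta)$, where $\bar a$ is an $m$-tuple of distinct hubs and $\delta\in\Z_2^m$. With $t=|T|$, the number of slots is
\[
b=2^m\,t(t-1)\cdots(t-m+1).
\]
Each hub will be represented by two elements of our structures. So $b$ is the number of arguments over distinct hubs that are available to one function.

For a family $J$ of subsets of $T$, let $\partial J$ be the set of hubs that belong to an odd number of members of $J$.

\begin{df}
Let $S_1,\dots,S_q$ be families of $(m+1)$-element subsets of $T$. They \textbf{$\mu$-cover} a set $\ell\subseteq T$ if there are pairwise disjoint sets $X_1,\dots,X_{n-1}\subseteq\ell$ and indices $p_1,\dots,p_{n-1}$ such that $X_j\in S_{p_j}$ for each $j$, and no index $p$ occurs more than $\mu_p$ times.
\end{df}

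\begin{df} \label{FRAME}
A \textbf{$\lambda$-frame} consists of a finite set $T$ of hubs, a nonempty family $\mathcal L$ of $(N-1)$-element subsets of $T$, called \textbf{lines}, and partial maps $\alpha_1,\dots,\alpha_r$ from slots to hubs, such that:

1) Each partial map $\delta\mapsto\alpha_i(\bar a,\delta)$ is injective. For each line $\ell$ there are $j_0\in[n]$ and slots $(\bar a_j,\delta_j)$, $j\in[n]\setminus\{j_0\}$, such that $\ell$ is the disjoint union of an $m$-element set, its \textbf{tail}, and of $n-1$ \textbf{cells}. The cell with index $j$ consists of the hubs in $\bar a_j$ and the hub $\alpha_{c(j)}(\bar a_j,\delta_j)$.

2) Every hub lies on an even number of lines.

3) If $J\subseteq\mathcal L$ and $|J|\geq2$, then $|J|+|\partial J|>N$.

4) If $\mu$ does not refine $\lambda$, and each of $S_1,\dots,S_q$ has at most $b$ members, then some line is not $\mu$-covered by $S_1,\dots,S_q$.
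\end{df}

Each line will carry an equation. Clause 1) lets $\QQ^m_\lambda$ inspect all these equations, and clause 2) lets us make them jointly contradictory. Clause 3) prevents $N$ elements from inspecting a sum of several of them. Clause 4) says that $\QQ^m_\mu$ always misses one.

\begin{lem} \label{EXIST}
For all $m$, $n$ and $\lambda$ there is a $\lambda$-frame.
\end{lem}

The proof is probabilistic and is given in appendix \ref{APP}. For the separation of $\HH^1_2$ from $\FF^1_2$ the following explicit frame suffices.

\begin{example} \label{AFFINE}
\upshape
Let $m=1$, $n=2$ and $\lambda=(1,1)$, so that $N=4$. Take $T=\Z_3^3$; then $b=54$. Fix eight of the thirteen directions of this affine space, and let $\mathcal L$ consist of the $72$ affine lines in these directions. Every hub lies on eight lines, which gives 2).

For 1), note that any $j$ lines cover at least $3j/8\geq j/4$ hubs. By Hall's theorem we can assign to the lines $\ell$ distinct triples $(i,a,\delta)\in[2]\times T\times\Z_2$ with $a\in\ell$. Let $\alpha_i(a,\delta)$ be a second hub of $\ell$, and let the third hub be the tail. Two lines through $a$ have no other hub in common, so $\alpha_i(a,\cdot)$ is injective.

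For 3), two lines have $|\partial J|\geq4$, three lines have $|\partial J|\geq3$, and five or more lines need no check. Four lines with $\partial J=\emptyset$ would meet pairwise in six distinct points. They would then lie in one plane and have its four directions. In suitable coordinates they would be $x=0$, $y=0$, $x+y=u$ and $x-y=v$. Since no three are concurrent, we would have $u,v\neq0$ and $u\neq\pm v$, which is impossible in $\Z_3$.

For 4), the only partition to consider is $\mu=(2)$. A pair of hubs lies on at most one line, so $54$ pairs cannot cover $72$ lines.
\end{example}

\section{Describing linear systems by $\QQ^m_\lambda$} \label{SYSTEMS}

Fix $k$ and a $\lambda$-frame. For each line, fix a decomposition as in clause 1) and an enumeration of its tail. Take $k+1$ disjoint copies of the frame. From now on, hubs and lines are those of these copies, and $\Lambda$ is the set of all the lines.

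\subsection{The equations}

A \textbf{node} is a hub, a line, or one of a further set of at least $2^{m|\Lambda|}$ objects called \textbf{labels}. Each node $v$ has a group $G_v$:
\[
G_v=\Z_2\ \text{ for a hub},\qquad G_v=\Z_2^{\Lambda\setminus\{v\}}\ \text{ for a line},\qquad G_v=\{0\}\ \text{ for a label}.
\]
A \textbf{valuation} $\sigma$ assigns to each node $v$ an element $\sigma(v)\in G_v$. We consider the following equations over $\Z_2$, for lines $\ell\neq\ell'$ from any of the copies:
\begin{gather*}
\sigma(\ell)_{\ell'}+\sigma(\ell')_{\ell}=0, \tag{$E_{\ell\ell'}$}\\
\sum_{\ell'\in\Lambda\setminus\{\ell\}}\sigma(\ell)_{\ell'}+\sum_{a\in\ell}\sigma(a)=\varepsilon_\ell. \tag{$E_\ell$}
\end{gather*}
We call $E_{\ell\ell'}$ an \textbf{edge equation}; its \textbf{support} is $\{\ell,\ell'\}$. The support of $E_\ell$, written $\supp(\ell)$, consists of the node $\ell$ and its $N-1$ hubs.

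In the system $\Sigma_0$ every $\varepsilon_\ell$ is $0$. In the system $\Sigma_1$ exactly one of them is $1$. The zero valuation solves $\Sigma_0$. The system $\Sigma_1$ has no solution: the sum of all its equations is $0=1$, because the hubs cancel by clause 2).

A partial valuation \textbf{respects} $\Sigma_e$ if it satisfies every equation of $\Sigma_e$ whose support is contained in its domain.

\subsection{The structures}

Both structures have the universe
\[
M=\{(v,g)\mid v\text{ is a node and }g\in G_v\}.
\]
We say that $(v,g)$ \textbf{lies over} $v$. The set $M$ is finite if there are finitely many labels, and by adding labels we can give it any infinite cardinality.

A single row will have to report the values of a solution at $m+1$ nodes. The node over which its last entry lies will tell how far the other entries are from these values. To set this up, for each $i\in[r]$ and each $m$-tuple $\bar v$ of nodes we define an \emph{injective} map $\tau_i(\bar v,\cdot)$ from $G_{v_1}\times\dots\times G_{v_m}$ to the nodes:
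\begin{itemize}
\item If $(\bar v,\delta)$ is a slot of one of the copies and $\alpha_i(\bar v,\delta)$ is defined, then $\tau_i(\bar v,\delta)=\alpha_i(\bar v,\delta)$.
\item If $\ell$ is a line with tail $a_1,\dots,a_m$, then $\tau_i((\ell,a_1,\dots,a_{m-1}),0)=a_m$.
\item The remaining values of $\tau_i(\bar v,\cdot)$ are pairwise distinct labels.
\end{itemize}

\begin{df}
A row $\big((v_1,g_1),\dots,(v_m,g_m),(v,g)\big)$ is \textbf{$i$-admissible} if $v=\tau_i(\bar v,\delta)$ for some, necessarily unique, $\delta=(\delta_1,\dots,\delta_m)$. Its \textbf{$i$-claims} are then the pairs
\[
(v_1,g_1+\delta_1),\ \dots,\ (v_m,g_m+\delta_m),\ (v,g).
\]
For $e=0,1$, let $M_e=(M,R_e)$, where a sequence of $n$ rows belongs to $R_e$ if:

1) for each $j$, the $j$-th row is $c(j)$-admissible;

2) the $c(j)$-claims of the $j$-th rows, for all $j\in[n]$, together form a partial valuation (no node receives two different values), and this partial valuation respects $\Sigma_e$.
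\end{df}

\begin{lem} \label{DESCR}
$M_e\in\QQ^m_\lambda$ if and only if $\Sigma_e$ has a solution. Hence $M_0\in\QQ^m_\lambda$ and $M_1\notin\QQ^m_\lambda$.
\end{lem}

\begin{proof}
$\Leftarrow$) Let $\sigma$ be a solution. Given $\bar x=((v_1,g_1),\dots,(v_m,g_m))$, put $\delta_h=g_h+\sigma(v_h)$ for $h\in[m]$, and define
\[
f_i(\bar x)=(v,\sigma(v)),\quad\text{where }v=\tau_i(\bar v,\delta).
\]
The row $(\bar x,f_i(\bar x))$ is $i$-admissible, and all its $i$-claims have the form $(u,\sigma(u))$. So $f_1,\dots,f_r$ witness that $M_e\in\QQ^m_\lambda$.

$\Rightarrow$) Let $f_1,\dots,f_r$ be witnesses. Then every row $(\bar x,f_i(\bar x))$ is $i$-admissible; call its $i$-claims \emph{claims of $f_i$}. Each $f_i$ makes a claim about every node, since $\bar x$ can be chosen over any node. If $j\neq j'$, then any claim of $f_{c(j)}$ and any claim of $f_{c(j')}$ about the same node agree, since they occur together in some tuple of $R_e$. Taking $j=1$ and $j'=2$, we see that all the claims of $f_{c(1)}$ and $f_{c(2)}$ about a node $u$ give it one value, $\sigma(u)$. Comparing the other rows with the first, we see that every claim of every $f_i$ has the form $(u,\sigma(u))$.

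Now let $i$, $\bar v$ and $\delta$ be arbitrary, and let $x_h=(v_h,\sigma(v_h)+\delta_h)$ for $h\in[m]$. The element $f_i(\bar x)$ lies over some node $\tau_i(\bar v,\delta')$. The row claims the value $\sigma(v_h)+\delta_h+\delta'_h$ for $v_h$, so $\delta'=\delta$. Thus a single row of $f_i$ makes claims about all the nodes $v_1,\dots,v_m,\tau_i(\bar v,\delta)$.

It follows that, for each equation, some tuple of $R_e$ claims the values of $\sigma$ on its whole support. For $E_{\ell\ell'}$, take the arguments of the first row over $\ell$ and those of the second over $\ell'$. For $E_\ell$, use the decomposition in clause 1) of definition \ref{FRAME}: row $j\neq j_0$ takes care of the cell with index $j$, and row $j_0$ of the node $\ell$ and the tail. Hence $\sigma$ solves $\Sigma_e$.
\end{proof}

\section{Indistinguishability of the two structures} \label{INDIST}

In this section all equations are those of $\Sigma_1$, unless we say otherwise. A partial valuation $\rho$ induces the map
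\[
\pi_\rho(v,g)=(v,g+\rho(v))
\]
on the elements that lie over its domain. This map is its own inverse, and it keeps each element over the same node.

\begin{df}
A partial valuation with domain $W$ is \textbf{safe} if it extends to a valuation that satisfies all the edge equations, and also $E_\ell$ for each line $\ell\in W$.
\end{df}

The empty valuation is safe, and restrictions of safe partial valuations are safe.

\begin{lem} \label{PARTISO}
If $\rho$ is safe, then $\pi_\rho$ is a partial isomorphism from $M_0$ to $M_1$.
\end{lem}

\begin{proof}
Consider an $N$-tuple over the domain of $\rho$. Whether a row is admissible, and with which $\delta$, depends only on the nodes. So $\pi_\rho$ preserves admissibility, and it turns each claim $(v,g)$ into $(v,g+\rho(v))$. Therefore the old claims form a partial valuation if and only if the new ones do. Since $\rho$ is safe, it respects $\Sigma_1$. By linearity, the old claims then respect $\Sigma_0$ if and only if the new ones respect $\Sigma_1$.
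\end{proof}

The next two lemmas show that the contradiction can be moved to a line of our choice, and that it is visible only to a tuple which occupies the whole support of that line.

\begin{lem}[Moving the contradiction] \label{MOVE}
Let $\rho$ be safe with domain $W$, and let $\ell_0$ be a line not in $W$. Then $\rho$ extends to a valuation $\sigma$ that satisfies every equation other than $E_{\ell_0}$.
\end{lem}

\begin{proof}
Start from an extension $\sigma$ that witnesses safety. If $\ell\neq\ell_0$ and $E_\ell$ fails, then $\ell\notin W$. Add $1$ to both $\sigma(\ell)_{\ell_0}$ and $\sigma(\ell_0)_\ell$. This repairs $E_\ell$, changes no value on $W$, and affects no other equation except $E_{\ell_0}$. Repeat for each such $\ell$.
\end{proof}

\begin{lem}[Hiding the contradiction] \label{HIDE}
Let $\sigma$ satisfy every equation other than $E_{\ell_0}$. Let $W$ be a set of nodes which contains no hub and no line from the copy of $\ell_0$. If $U$ is a set of at most $N$ nodes and $U\neq\supp(\ell_0)$, then the restriction of $\sigma$ to $W\cup U$ is safe.
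\end{lem}

\begin{proof}
If $\ell_0\notin U$, then $\sigma$ itself witnesses safety. So assume $\ell_0\in U$. Since $\Sigma_1$ has no solution, $\sigma$ violates $E_{\ell_0}$. Let $J_0$ be the set of lines in $U$ that belong to the copy of $\ell_0$. We look for values $\zeta(a)\in\Z_2$, for the hubs $a\notin U$ of this copy, such that
\[
\sum_{a\in\ell_0\setminus U}\zeta(a)=1,\qquad\sum_{a\in\ell\setminus U}\zeta(a)=0\quad\text{for }\ell\in J_0\setminus\{\ell_0\}.
\]
If there are none, then some of these equations sum to $0=1$. That is, there is $J\subseteq J_0$ with $\ell_0\in J$ and $\partial J\subseteq U$. Then $|J|+|\partial J|\leq|U|\leq N$, so $J=\{\ell_0\}$ by clause 3) of definition \ref{FRAME}. But then $U$ contains the $N$ nodes of $\supp(\ell_0)$, and so is equal to $\supp(\ell_0)$: a contradiction.

So $\zeta$ exists. Add it to $\sigma$. The resulting valuation agrees with $\sigma$ on $W\cup U$. It satisfies the edge equations, the equations $E_\ell$ of the other copies, and $E_\ell$ for $\ell\in J_0$. Hence it witnesses safety.
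\end{proof}

\begin{lem} \label{INDUCTION}
Let $\varphi$ be a formula of $L^k_{\infty\omega}(\mathcal Q^*)$, let $\rho$ be safe, and let $\beta$ assign to the free variables of $\varphi$ elements that lie over the domain of $\rho$. Then
\[
M_0,\beta\models\varphi\quad\Longleftrightarrow\quad M_1,\pi_\rho\circ\beta\models\varphi.
\]
\end{lem}

\begin{proof}
By induction on $\varphi$. The atomic case is lemma \ref{PARTISO}, and the cases of the connectives are immediate. Suppose that $\varphi$ begins with a quantifier.

Let $W$ be the set of nodes over which the values of $\beta$ lie. Since $|W|\leq k$, one of the $k+1$ copies of the frame has no node in $W$. Fix such a copy. For any line $\ell_0$ of it, lemma \ref{MOVE} extends the restriction of $\rho$ to $W$ to a valuation $\sigma$ that satisfies every equation other than $E_{\ell_0}$. The map $\pi_\sigma$ is a bijection of $M$, and $\pi_\sigma\circ\beta=\pi_\rho\circ\beta$. Lemma \ref{HIDE} and the induction hypothesis give:

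\begin{quote}
$(*)$ Let $\psi$ be an immediate subformula of $\varphi$, and let $\bar e$ be a tuple of values for the variables that the quantifier binds in $\psi$. If the set of nodes under $\bar e$ is not $\supp(\ell_0)$, then $M_0,\beta\models\psi(\bar e)$ if and only if $M_1,\pi_\rho\circ\beta\models\psi(\pi_\sigma(\bar e))$.
\end{quote}

1) Suppose the quantifier has arity less than $N$. Take any $\ell_0$ in the copy. The hypothesis of $(*)$ holds for every $\bar e$, because $\supp(\ell_0)$ has $N$ nodes. So $\pi_\sigma$ is an isomorphism between the two structures to which the quantifier is applied.

2) Suppose $\varphi$ is $\QQ^m_\mu\bar x_1y_1\dots\bar x_ny_n\,\psi$, where $\mu$ does not refine $\lambda$. Let $h_1,\dots,h_q$ witness $\varphi$ in one of the two structures. We choose $\ell_0$ according to these functions.

Let $S_p$ be the family of those sets of $m+1$ hubs of our copy which are the set of nodes under some row $(\bar x,h_p(\bar x))$. In such a row, $\bar x$ lies over $m$ distinct hubs of the copy. There are exactly $b$ such tuples $\bar x$, so $|S_p|\leq b$. By clause 4) of definition \ref{FRAME}, there is a line $\ell_0$ of the copy that is not $\mu$-covered by $S_1,\dots,S_q$.

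We claim that no tuple
\[
\bar e=\big(\bar x_1,h_{d(1)}(\bar x_1),\dots,\bar x_n,h_{d(n)}(\bar x_n)\big)
\]
has $\supp(\ell_0)$ as its set of nodes. Otherwise its $N$ entries would lie over distinct nodes, and exactly one row would contain an entry over $\ell_0$. Each other row $j$ would give a member of $S_{d(j)}$ contained in the line $\ell_0$. These $n-1$ sets would be disjoint, and so they would $\mu$-cover $\ell_0$.

Hence $(*)$ applies to every such $\bar e$, and also to $\pi_\sigma(\bar e)$, which lies over the same nodes. Define $h'_p(\bar x)=\pi_\sigma(h_p(\pi_\sigma(\bar x)))$. The tuples formed in the same way from $h'_1,\dots,h'_q$ are exactly the tuples $\pi_\sigma(\bar e)$. By $(*)$, the functions $h'_1,\dots,h'_q$ witness $\varphi$ in the other structure.
\end{proof}

\begin{proof}[Proof of theorem \ref{SEP}]
Take a frame from lemma \ref{EXIST}, and build $M_0$ and $M_1$. Apply lemma \ref{DESCR}, and lemma \ref{INDUCTION} with the empty valuation.
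\end{proof}

\section{A consequence for $IF$ tree prefixes} \label{IFTREES}

We use the syntax and semantics of $IF$ logic as in \cite{Bar21}. One of the NP-complete tree prefixes isolated there is the coordinated tree C2,
\[
\forall x\forall y\big((\exists u/x)\gap\lor\forall z(\exists v/x,y)\gap\big),
\]
whose gaps are to be filled with quantifier-free formulas. None of its branches contains a Henkin or a signalling pattern.

\begin{cor}
Some sentence with tree prefix C2 is not equivalent, on finite structures, to any sentence of $L^\omega_{\infty\omega}(\{\FF^1_2\}\cup\mathcal Q_{<4})$.
\end{cor}

\begin{proof}
Fill the first gap with $u\neq x$ and the second with $R(y,x,z,v)$. The sentence obtained is true if and only if there are unary functions $f,g$ and sets $Y,Z$ with $Y\cup Z=M^2$, such that $f(y)\neq x$ for all $(x,y)\in Y$, and $R(y,x,z,g(z))$ for all $(x,y)\in Z$ and all $z$.

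In that case each pair $(f(y),y)$ belongs to $Z$, so $R(y,f(y),z,g(z))$ holds for all $y,z$. Conversely, given $f,g$ with this property, let $Z$ be the set of the pairs $(f(y),y)$ and $Y$ its complement. So the sentence defines $\HH^1_2$, and theorem \ref{MAIN} applies.
\end{proof}

Thus the difficulty that Barbero noticed in passing from his fragments to $\FF^1_2$ is, for C2, an impossibility.

\section{Conclusions}

We have shown that sharing a Skolem function between rows is a real restriction, and that nesting, negation, counting and infinite connectives do not make up for it. For fixed $m$ and $n$ the classification is complete. Three neighbouring questions are not settled here.

The first is whether $\HH^1_2$ is definable from $\FF^1_n$ for some $n\geq3$. Our structures do not help, because three rows can occupy the support of a line without any pointer between two hubs.

The second is whether the signalling prefix, or the trees GH2($\lor$) and C1 of \cite{Bar21}, can be translated into $L(\FF^1_2)$. In their sentences each atomic formula has at most three variables, whereas our relation has four places.

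The third is whether corollary \ref{HF} holds for $\HH^1_2$ on ordered finite structures. A positive answer would be a result in complexity theory. With an order, $\FF^1_2$ can guess a sequence of elements and check each term against the previous one. So it defines addition, multiplication, and the product of a definable sequence in a fixed finite group. By \cite{BIS90}, these suffice to express every ALOGTIME property. Since $\HH^1_2$ is in NP, the separation would imply that NP differs from ALOGTIME.

The following table summarizes the results. Each negative entry holds on finite structures, and remains true in $L^\omega_{\infty\omega}$ with all quantifiers of smaller arity added.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Quantifier or fragment} & \textbf{From} & \textbf{Definable?}\\
\hline\hline
$\FF^m_n$ & $\HH^m_n$ & yes\\
\hline
$\HH^m_n$, in particular $\HH^1_2$ & $\FF^m_n$ & no\\
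\hline
$\QQ^m_\lambda$ & $\{\QQ^m_\mu\mid\mu\in\mathcal M\}$ & iff some $\mu\in\mathcal M$ refines $\lambda$\\
\hline
the tree prefix C2 & $\FF^1_2$ & no\\
\hline
\end{tabular}
\end{center}

\appendix

\section{Proof of lemma \ref{EXIST}} \label{APP}

We choose candidate lines at random and delete the few that overlap too much. Fix the constants
\[
\theta=\frac{1}{2^n(n+2)},\qquad\eta=\frac{\theta^{n-1}}{n},\qquad D=\lceil16n^2/\eta\rceil,
\]
and put $s=N-1$. Let $T$ have $t$ elements, with $t$ large. Then $b$ has order $t^m$, and $t\leq b/2$. The constants in the $O$-notation depend only on $m$ and $n$.

A \textbf{port of kind $i$}, for $i\in[r]$, is a triple $(i,\bar a,\delta)$ where $(\bar a,\delta)$ is a slot. There are $b$ ports of each kind. Give each port an \textbf{apex}, chosen uniformly and independently from $T$. The \textbf{entries} of a port are the hubs of $\bar a$ followed by the apex, and its \textbf{cell} is the set of its entries. A port is \textbf{faulty} if its cell has fewer than $m+1$ elements, or is also the cell of another port.

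A random \textbf{draft} consists of an index $j_0\in[n]$, a port $\omega_j$ of kind $c(j)$ for each $j\neq j_0$, and $m$ further hubs, all chosen uniformly and independently. It has $s$ entries: those of its ports, followed by the $m$ further hubs. We draw $Db$ drafts, independently of each other and of the apexes.

Let $J$ be a set of drafts, and read their choices in order. Let $\nu(J)$ count the choices of a port that has been chosen before. Let $\kappa(J)$ count the entries, outside these repeated choices, that are equal to an earlier entry. Thus the number of distinct hubs in $J$ is
\begin{equation} \label{COUNT}
|J|s-(m+1)\nu(J)-\kappa(J).
\end{equation}
Call $J$ \textbf{crowded} if $1\leq|J|\leq N$ and $m\nu(J)+\kappa(J)>(|J|-1)m$. A draft is \textbf{spoiled} if it uses a faulty port or belongs to a crowded set.

\begin{lem} \label{FEW}
With probability tending to $1$ as $t\to\infty$, at most $b/10$ drafts are spoiled.
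\end{lem}

\begin{proof}
The apex of a port falls among its other entries with probability $m/t$. If it does not, only $O(1)$ other ports have their tuple $\bar a$ inside its cell, and each of them has the same cell with probability $1/t$. So a port is faulty with probability $O(1/t)$. The expected number of drafts with a faulty port is therefore $O(t^{m-1})$.

Now fix a set $J$ of $j\leq N$ drafts. Expose their choices in order, and expose the apex of a port when the port is first chosen. Whatever has been exposed so far:
\begin{itemize}
\item the next port is a repeated one with probability $O(t^{-m})$;
\item $u$ specified positions of its tuple $\bar a$ hold earlier entries with probability $O(t^{-u})$;
\item the apex of a new port, or one of the $m$ further hubs of a draft, equals an earlier entry with probability $O(1/t)$.
\end{itemize}
So each of the $O(1)$ possible patterns of repetitions has probability $O(t^{-m\nu-\kappa})$, where $\nu,\kappa$ are the counts of the pattern. Hence $J$ is crowded with probability $O(t^{-(j-1)m-1})$. There are $O(t^{jm})$ sets of $j$ drafts, so the expected number of crowded sets is $O(t^{m-1})$.

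The expected number of spoiled drafts is thus $O(b/t)$, and Markov's inequality concludes the proof.
\end{proof}

We next prepare clause 4). Let $\mu$ be a partition that does not refine $\lambda$. A \textbf{$\mu$-colouring} assigns to each port $\omega$ a set $\Gamma(\omega)\subseteq[q]$, in such a way that each $p\in[q]$ belongs to $\Gamma(\omega)$ for at most $b$ ports. A draft is \textbf{blocked} by $\Gamma$ if one cannot choose $p_j\in\Gamma(\omega_j)$, for all $j\neq j_0$, so that each $p$ is chosen at most $\mu_p$ times.

\begin{lem} \label{BLOCK}
A given $\mu$-colouring blocks a random draft with probability at least $\eta$.
\end{lem}

\begin{proof}
Call a subset of $[q]$ \emph{popular for $i$} if it is the value of $\Gamma$ on at least $\theta b$ ports of kind $i$. At most $2^n\theta b=b/(n+2)$ ports of kind $i$ have an unpopular value. Among the sets popular for $i$, let $\Gamma_i$ be one with the least $\mu(\Gamma_i)$. Then
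\[
\frac{n+1}{n+2}\,b\sum_{i}\mu(\Gamma_i)\ \leq\ \sum_\omega\mu(\Gamma(\omega))\ \leq\ b\sum_p\mu_p\ =\ nb.
\]
Since $n(n+2)<(n+1)^2$ and the $\mu(\Gamma_i)$ are integers, we get $\sum_i\mu(\Gamma_i)\leq n$.

For each $j_0$, consider the drafts with index $j_0$ such that $\Gamma(\omega_j)=\Gamma_{c(j)}$ for all $j\neq j_0$. They have total probability at least $\theta^{n-1}/n=\eta$, and either all or none of them are blocked. So it suffices to show that they are blocked for some $j_0$.

Suppose not. Given a proper subset $I$ of $[r]$, take $j_0$ with $c(j_0)\notin I$. There are $\lambda(I)$ indices $j$ with $c(j)\in I$, and their $p_j$ all lie in $\bigcup_{i\in I}\Gamma_i$. Hence
\[
\lambda(I)\leq\mu\Big(\bigcup_{i\in I}\Gamma_i\Big).
\]
We have $r\geq2$, because every partition refines $(n)$. So singletons are proper subsets, and $\mu(\Gamma_i)\geq\lambda_i$ for each $i$. Since $\sum_i\mu(\Gamma_i)\leq n$, equality holds for each $i$.

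If $r=2$, then $\Gamma_1$ and its complement show that $\mu$ refines $\lambda$. If $r\geq3$, then two-element sets $I$ are proper too, and the inequality shows that the $\Gamma_i$ are pairwise disjoint. As their weights add up to $n$, they partition $[q]$, and again $\mu$ refines $\lambda$. In both cases we have a contradiction.
\end{proof}

\begin{proof}[Proof of lemma \ref{EXIST}]
For large $t$, there is an outcome with the following three properties.

A) At most $b/10$ drafts are spoiled.

B) For every $\mu$ that does not refine $\lambda$, every $\mu$-colouring blocks at least $8n^2b$ drafts.

C) If $n=2$, at most $b/10$ ports are used by no draft.

Indeed, A) has probability tending to $1$ by lemma \ref{FEW}. For B), lemma \ref{BLOCK} and Chernoff's bound show that a given colouring blocks fewer than $\eta Db/2$ drafts with probability at most $e^{-\eta Db/8}\leq e^{-2n^2b}$. There are at most $2^{n+n^2b}$ pairs $(\mu,\Gamma)$, and $\eta D/2\geq8n^2$. So B) also has probability tending to $1$. If $n=2$, each draft uses a given port with probability at least $1/(2b)$. The expected number of unused ports is then at most $2be^{-D/2}$, so C) fails with probability at most $20e^{-D/2}<1/2$.

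Fix such an outcome, and discard the spoiled drafts. If $n=2$, so that each draft has a single port, keep only one of the remaining drafts for each port that is still used.

Since no remaining singleton is crowded, each remaining draft has $s$ distinct entries. Two remaining drafts have $m\nu+\kappa\leq m$, so either $\nu=0$ and $\kappa\leq m$, or $\nu=1$ and $\kappa=0$. By (\ref{COUNT}), this gives:

\begin{quote}
$(\dagger)$ Two remaining drafts either have at most $m$ hubs in common, or their common hubs are exactly the cell of a port that both use.
\end{quote}

In particular, as $s>m+1$, they have different sets of entries. Regard these sets as vectors in $\Z_2^T$. The sum of all of them is also the sum of at most $t$ of them, taken from a basis of their span. Discard these, and let $\mathcal L$ be the family of the sets that are left. Then clause 2) of definition \ref{FRAME} holds.

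If $n\geq3$, we have discarded at most $b/10+t<b$ of the $Db$ drafts. If $n=2$, we are left with at least $rb-b/10-b/10-t>(r-1)b$ lines. In both cases $\mathcal L$ is nonempty.

\emph{Clause 1).} Let $\alpha_i(\bar a,\delta)$ be the apex of $(i,\bar a,\delta)$ if this port is not faulty, and leave it undefined otherwise. Distinct ports that are not faulty have distinct cells, so $\alpha_i(\bar a,\cdot)$ is injective. Each line is decomposed as required by the draft it comes from.

\emph{Clause 3).} Suppose that $J$ consists of $j\geq2$ lines and $j+|\partial J|\leq N$. Each hub of $\bigcup J$ outside $\partial J$ lies on at least two lines of $J$. So $|\bigcup J|\leq(js+|\partial J|)/2$, and by (\ref{COUNT}),
\[
(m+1)\nu(J)+\kappa(J)\ \geq\ \frac{js-|\partial J|}{2}\ \geq\ \frac{js+j-N}{2}\ =\ \frac{(j-1)n(m+1)}{2}.
\]
If $n\geq3$, multiplying by $m/(m+1)$ gives $m\nu(J)+\kappa(J)\geq(j-1)mn/2>(j-1)m$. If $n=2$, then $\nu(J)=0$, so $\kappa(J)\geq(j-1)(m+1)>(j-1)m$. Either way $J$ is crowded, which is impossible.

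\emph{Clause 4).} Suppose that $\mu$ does not refine $\lambda$, and let $S_1,\dots,S_q$ have at most $b$ members each.

If $n=2$, then $\lambda=(1,1)$ and $\mu=(2)$. No two lines share a port, so by $(\dagger)$ each member of $S_1$ is contained in at most one line. There are more than $b$ lines, so one of them is not covered.

If $n\geq3$, let $\Gamma(\omega)$ be the set of those $p$ for which the cell of $\omega$ is in $S_p$, when $\omega$ is not faulty; let $\Gamma(\omega)=\emptyset$ when it is. Ports that are not faulty have distinct cells, so $\Gamma$ is a $\mu$-colouring. By B), more than $(8n^2-1)b>nb$ lines come from blocked drafts.

Suppose one of these lines is $\mu$-covered. The $n-1$ disjoint sets that cover it cannot all be cells of the line, for then its draft would not be blocked. So the line contains a member $X$ of $S_1\cup\dots\cup S_q$ which is not one of its cells. By $(\dagger)$, no other line contains $X$. Therefore at most $qb\leq nb$ of these lines are $\mu$-covered, and at least one is not.
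\end{proof}

\end{document}
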